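\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EPG}{\mathbf{EPG}}
\newcommand{\Orb}{\mathbf{Orb}}
\newcommand{\dv}{\partial^v}

\title{Push-forward on orbifolds with corners by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
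We give a short proof of the theorem of Solomon and Tukachinsky on pull-back
and push-forward of differential forms on orbifolds with corners. No
compactness, orientability, effectiveness or representability is assumed.
Averages of compactly supported forms are dense among the invariant forms on
an \'etale proper groupoid, and push-forward is the unique continuous operator
that acts on averages by ordinary integration over the fiber. This reduces the
theorem to calculus on manifolds and the reindexing of finite sums.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

In this paper, we simplify the construction of push-forward of differential
forms on orbifolds with corners and the proof of its properties. These
properties underlie the structure equations of the Fukaya $A_\infty$ algebra
of a Lagrangian submanifold~\cite{ST1,KS}. They were established by Solomon
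and Tukachinsky~\cite{ST}, building on work of Behrend~\cite{Behrend} and
Zernik~\cite{Zernik}.

The basic difficulty is that a proper morphism of \'etale proper groupoids
need not be proper on the manifold of objects. So, an invariant form must be
cut off before it can be integrated over the fiber. In~\cite{ST} this is done
globally. That requires a theory of clean supports, an isomorphism between
invariant forms and cleanly supported coinvariants, and the existence of
partitions of unity on groupoids. Partitions of unity must then be followed
through refinements, fiber products and boundaries.

We dispense with all of these steps by going in the opposite direction. A
compactly supported form on the manifold of objects can be averaged to an
invariant form, and it is clear what the push-forward of such an average must
be. Averages are dense. Hence, the push-forward need only be constructed over
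relatively compact open subsets of the target, where a bump function suffices,
and the local constructions agree automatically. For the same reason, every
identity need only be checked on averages. Once the push-forward is known to
exist, the bump functions used to construct it play no further part.

\subsection{Statement of results}

We use the definitions of~\cite{ST}, which are recalled below. An orbifold
with corners $\X$ is given by an \'etale proper groupoid with corners
$X_1\rightrightarrows X_0$, and $A^*(\X)$ is the Fr\'echet algebra of
invariant forms on $X_0$. Our goal is the following result.

\begin{thm}[{\cite[Theorem 1]{ST}}]\label{thm:main}
Pull-back and push-forward along morphisms of orbifolds with corners have the
following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:a}
If $f,g:\X\to\Y$ are related by a $2$-morphism, then $f^*=g^*$. If they are
relatively oriented proper submersions related by a relatively oriented
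$2$-morphism, then $f_*=g_*$.
\item\label{it:b}
For $g:\X\to\Y$ and $f:\Y\to\cZ$ we have $(f\circ g)^*=g^*\circ f^*$. When
both are relatively oriented proper submersions, $(f\circ g)_*=f_*\circ g_*$.
\item\label{it:c}
For a relatively oriented proper submersion $f:\X\to\Y$,
\[
f_*(f^*\eta\wedge\xi)=\eta\wedge f_*\xi,
\qquad \eta\in A^*(\Y),\quad \xi\in A^*(\X).
\]
\item\label{it:d}
Suppose $f:\X\to\cZ$ and $g:\Y\to\cZ$ are strongly smooth, with $g$ a
relatively oriented proper submersion. Let $q$ and $p$ be the projections of
the weak fiber product $\X\times_\cZ\Y$ to $\X$ and $\Y$. With the pull-back
relative orientation on $q$,
\[
q_*p^*\eta=f^*g_*\eta,\qquad \eta\in A^*(\Y).
\]
\item\label{it:e}
For a strongly smooth relatively oriented proper submersion $f:\X\to\Y$,
\[
d(f_*\xi)=f_*(d\xi)+(-1)^{\dim\X+k}\big(f|_{\dv\X}\big)_*\big(\xi|_{\dv\X}\big),
\qquad \xi\in A^k(\X).
\]
Here the restriction of $f$ to its fiberwise boundary $\dv\X$ carries the
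induced relative orientation.
\end{enumerate}
\end{thm}

Write $A_c^*(X_0)$ for the compactly supported forms on $X_0$, and let
\[
J=s_*t^*:A_c^*(X_0)\longrightarrow A^*(\X)
\]
be the operator that sums a form over all arrows of $\X$. We deduce
Theorem~\ref{thm:main} from the following characterization.

\begin{thm}\label{thm:char}
Let $F:\X\to\Y$ be a relatively oriented proper submersion of \'etale proper
groupoids with corners. There is a unique continuous linear map
$F_*:A^*(\X)\to A^*(\Y)$ such that
\begin{equation}\label{eq:char}
F_*J\omega=JF_{0*}\omega,\qquad \omega\in A^*_c(X_0).
\end{equation}
It coincides with the push-forward defined in~\cite{ST}.
\end{thm}

From the literature we take the formalism needed to state
Theorem~\ref{thm:main}, namely the weak $2$-category of orbifolds and the
description of its fiber products. Everything concerning differential forms
is derived from the ordinary theorems of Fubini and Stokes.

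\subsection{Outline}

Section~\ref{sec:oi} reviews integration over the fiber on manifolds with
corners. Section~\ref{sec:owc} fixes terminology for orbifolds and discusses
earlier work. In Section~\ref{sec:forms} we prove Theorem~\ref{thm:char} and
invariance under refinements. Section~\ref{sec:props} completes the proof of
Theorem~\ref{thm:main}.

\section{Orientations and integration}\label{sec:oi}

\subsection{Manifolds with corners}

Manifolds with corners and their boundaries are as in~\cite{Joyce}. The map
$i_M:\partial M\to M$ is proper, since over a chart it consists of the
inclusions of finitely many closed faces. Following~\cite{ST}, we call
\textbf{smooth} and \textbf{strongly smooth} the maps
that~\cite[Definition~3.1]{Joyce} calls weakly smooth and smooth respectively.
Maps of manifolds are always smooth, and spaces of forms carry the topology of
$C^\infty$ convergence on compact sets.

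A map $f:M\to N$ is a \textbf{submersion} if $M$ is covered by
\textbf{product charts}. These are open sets identified with $V\times W$,
where $V\subset N$ is open and $W$ is a manifold with corners, on which $f$ is
the projection to $V$. The \textbf{fiberwise boundary} $\dv M$ is the open and
closed subset of $\partial M$ given in product charts by $V\times\partial W$.
We write $i^v:\dv M\to M$ for the restriction of $i_M$. For any map
$u:N'\to N$, there is a fiber square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
N'\times_N M\ar[r]^(.6){u'}\ar[d]_{f'} & M\ar[d]^{f}\\
N'\ar[r]^{u} & N
}}
\end{equation}
in which $f'$ is a submersion with product charts $u^{-1}(V)\times W$.

\subsection{Orientation conventions}

A \textbf{relative orientation} of $f:M\to N$ is a bijection between the
orientations of $T_xM$ and those of $T_{f(x)}N$, depending continuously on
$x$. Relative orientations can be composed. Local diffeomorphisms have a
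\textbf{canonical} one, given by the derivative. The map $i_M$ is relatively
oriented by placing the outward normal first.

For a submersion, a relative orientation amounts to an orientation of the
fibers, by the rule that $V\times W$ has the product orientation, base first.
In~\eqref{eq:square}, the \textbf{pull-back relative orientation} of $f'$ is
the one for which $u'$ preserves the orientations of the fibers.

\begin{rem}
This is the convention of~\cite[Section 2.2]{ST}. Indeed, put $n=\dim V$ and
$r=\dim W$. That convention requires the isomorphism
\[
TN'\oplus TV\oplus TW\to (TN'\oplus TW)\oplus TV,
\qquad (v',v,w)\mapsto\big((v',w),du(v')-v\big),
\]
to have sign $(-1)^{(n+r)n}$. For the product orientations its sign is
$(-1)^{nr+n}$, as required.
\end{rem}

\subsection{Integration properties}

Let $f:M\to N$ be a relatively oriented submersion with fibers of dimension
$r$, and let $C\subset M$ be a closed set on which $f$ is proper. For a form
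$\omega$ of degree $l+r$ supported in $C$, set
\begin{equation}\label{eq:fiber}
(f_*\omega)_y(v_1,\ldots,v_l)
=\int_{f^{-1}(y)}\omega(\tilde v_1,\ldots,\tilde v_l,\,\cdot\,),
\end{equation}
where the $\tilde v_j$ are arbitrary lifts of the $v_j\in T_yN$. Forms of
degree less than $r$ are sent to zero. For a canonically oriented local
diffeomorphism, \eqref{eq:fiber} is a finite sum over the fiber. The next
proposition is classical; compare~\cite[Section 6]{BT}. We include the proof
for the sake of the supports and the sign.

\begin{prop}\label{prop:mfd}
Let $\omega\in A^k(M)$ be supported in $C$.
\begin{enumerate}
\item\label{m:cont}
The form $f_*\omega$ is smooth and supported in $f(C)$. For fixed $C$, it
depends continuously on $\omega$.
\item\label{m:comp}
If $h:N\to N''$ is a relatively oriented submersion and $h\circ f$ is proper
on $C$, then $(h\circ f)_*\omega=h_*f_*\omega$.
\item\label{m:proj}
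For $\eta\in A^*(N)$, we have $f_*(f^*\eta\wedge\omega)=\eta\wedge f_*\omega$.
\item\label{m:base}
In diagram~\eqref{eq:square}, we have $f'_*u'^*\omega=u^*f_*\omega$.
\item\label{m:stokes}
We have $df_*\omega=f_*d\omega+(-1)^{\dim M+k}(f\circ i^v)_*(i^v)^*\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
The claims are local on the target. Using a partition of unity on $M$, we may
therefore assume that $C$ is a compact subset of a product chart $V\times W$.
For~\eqref{m:comp}, we take $V$ to be a product chart for $h$. Then $\omega$
is a sum of terms $dv_I\wedge\beta_v$, where $v=(v_1,\ldots,v_n)$ are
coordinates on $V$ and $\beta_v$ is a smooth family of forms on $W$. On such a
term,
\[
f_*(dv_I\wedge\beta_v)=dv_I\int_W\beta_v.
\]
This formula gives~\eqref{m:proj} and~\eqref{m:base} at once,
\eqref{m:cont} by differentiation under the integral sign, and~\eqref{m:comp}
by Fubini's theorem.

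If $\deg\beta_v\neq r-1$, the boundary term in~\eqref{m:stokes} vanishes, and
the claim is again differentiation under the integral sign. If
$\deg\beta_v=r-1$, then $f_*\omega=0$. By Stokes' theorem on $W$ and our
orientation conventions,
\[
f_*d\omega=(-1)^{|I|}dv_I\int_{\partial W}\beta_v,\qquad
(f\circ i^v)_*(i^v)^*\omega=(-1)^{n}dv_I\int_{\partial W}\beta_v.
\]
Since $\dim M+k\equiv n+|I|+1\pmod 2$, these contributions cancel.
\end{proof}

\section{Orbifolds with corners}\label{sec:owc}

\subsection{\'Etale proper groupoids with corners}

An \textbf{\'etale proper groupoid with corners} $\X$ is a groupoid whose
objects $X_0$ and arrows $X_1$ form manifolds with corners, whose structure
maps are local diffeomorphisms, and whose source and target maps define a
proper map $(s,t):X_1\to X_0\times X_0$. We always give $s$ and $t$ their
canonical relative orientations. These groupoids, with smooth functors
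$F=(F_0,F_1)$ and smooth natural transformations, form the $2$-category
$\EPG$.

An arrow $a:x\to x'$ determines a germ of diffeomorphism
$\tilde a:(X_0,x)\to(X_0,x')$, namely the local section of $s$ through $a$
followed by $t$. Write $a^*:\Lambda T^*_{x'}X_0\to\Lambda T^*_xX_0$ for the
induced map. Uniqueness of local sections gives
\begin{equation}\label{eq:germ}
(ba)^*=a^*b^*,\qquad F_0\circ\tilde a=\widetilde{F_1(a)}\circ F_0,
\end{equation}
for composable arrows $a,b,$ and any smooth functor $F$.

A functor $F:\X\to\Y$ is a \textbf{submersion} if $F_0$, and with it $F_1$, is
one. It is \textbf{relatively oriented} if $F_0$ and $F_1$ are given relative
orientations for which $sF_1=F_0s$ and $tF_1=F_0t$ are equalities of
relatively oriented maps. Likewise, a natural transformation
$\alpha:F\Rightarrow G$ is \textbf{relatively oriented} if $\alpha:X_0\to Y_1$
has a relative orientation for which $s\alpha=F_0$ and $t\alpha=G_0$ are
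equalities of relatively oriented maps.

Let $\pi:X_0\to|\X|$ be the projection to the space of isomorphism classes.
The functor $F$ is \textbf{proper} if $|F|:|\X|\to|\Y|$ is. For
$K\subset X_0$, write
\[
[K]=\pi^{-1}(\pi(K))=s(t^{-1}(K)).
\]

\begin{lm}\label{lm:proper}
A smooth functor $F:\X\to\Y$ is proper if and only if for every compact
$L\subset Y_0$ there is a compact $K\subset X_0$ with $F_0^{-1}[L]\subset[K]$.
\end{lm}

\begin{proof}
The map $\pi$ is open because $s$ is, and the isomorphism relation is closed
because $(s,t)$ is proper. So, $|\X|$ is Hausdorff, and each of its compact
subsets lies in $\pi(K)$ for some compact $K$. The same holds for $|\Y|$.
Thus, $|F|$ is proper exactly when each of the closed sets $|F|^{-1}(\pi(L))$
lies in some $\pi(K)$.
\end{proof}

\subsection{The weak 2-category of orbifolds with corners}\label{ssec:orb}

A \textbf{refinement} is a smooth functor $R$ that is an equivalence of
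categories with $R_0$ a local diffeomorphism. Then $|R|$ is a continuous open
bijection, so $R$ is a proper submersion. We give it the canonical relative
orientation. The weak $2$-category $\Orb$ is obtained from $\EPG$ by inverting
refinements~\cite{Pronk,Zernik}. We use the following description.

A morphism $F|R:\X\to\Y$ is a diagram
$\X\xleftarrow{R}\X'\xrightarrow{F}\Y$ with $R$ a refinement. It is proper,
strongly smooth, relatively oriented, or a submersion, when $F$ is. A
$2$-morphism $F|R\Rightarrow G|S$ is represented by refinements $T_1,T_2,$
with a common domain and natural transformations
\begin{equation}\label{eq:2mor}
RT_1\Rightarrow ST_2,\qquad FT_1\Rightarrow GT_2.
\end{equation}
It is relatively oriented when the second of these is.

To compose $g=G|S:\X\to\Y$ with $f=F|R:\Y\to\cZ$, one chooses a refinement
$R'$, a functor $G'$, and a natural transformation $GR'\Rightarrow RG'$, and
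sets
\begin{equation}\label{eq:comp}
f\circ g=(FG')|(SR').
\end{equation}
If $G$ is a relatively oriented proper submersion, so is $G'$, with the
relative orientation that makes $GR'\Rightarrow RG'$ relatively oriented.

\subsection{Historical context}

Averaging compactly supported functions is the classical way to study measures
on a quotient by a proper action~\cite[Chapter VII, \S2]{Bourbaki}. The
normalized bump functions of Lemma~\ref{lm:dense} and the symmetry used in
Lemma~\ref{lm:exchange} both have their origin there. For cut-off functions on
groupoids, see~\cite{Tu}. Coinvariants of compactly supported forms go back to
Haefliger~\cite{Haefliger}. For an \'etale proper groupoid, averaging
identifies them with the invariant forms having compact support in the orbit
space; see Crainic--Moerdijk~\cite[4.11]{CMo} and Behrend~\cite{Behrend}.
Crainic--Mestre~\cite{CMe} use averaging to study measures on proper
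differentiable stacks.

Integration over the fiber appears in~\cite{FOOO} for maps to a manifold, and
in~\cite{dJvdL} for representable submersions of stacks. Zernik~\cite{Zernik}
defines push-forward for compact orbifolds with corners. The general proper
case and Theorem~\ref{thm:main} are due to~\cite{ST}, which is the closest
work to ours. The operator $J$ and the identity~\eqref{eq:char} are present
there. The base change computation in Lemma~\ref{lm:fp} and the formal passage
to $\Orb$ in Section~\ref{ssec:proof} are adapted from that paper as well.
What we add is the use of~\eqref{eq:char} on compactly supported forms,
together with density, both to construct the push-forward and to prove all of
its properties.

\section{Differential forms on orbifolds with corners}\label{sec:forms}

\subsection{Main definitions}

We first state the definitions and the lemmas on which they rest. The proofs
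follow in Sections~\ref{ssec:avg} and~\ref{ssec:push}.

The \textbf{differential forms} on an object $\X$ of $\EPG$ are
\[
A^*(\X)=\{\xi\in A^*(X_0)\mid s^*\xi=t^*\xi\}.
\]
Equivalently, $a^*\xi_{t(a)}=\xi_{s(a)}$ for every arrow $a$. This is a closed
differential graded subalgebra of $A^*(X_0)$. For a smooth functor
$F:\X\to\Y$, equation~\eqref{eq:germ} shows that $F_0^*$ restricts to a
continuous homomorphism $F^*:A^*(\Y)\to A^*(\X)$.

If $K\subset X_0$ is compact, then $s$ is proper on $t^{-1}(K)$. So, we can
define the \textbf{average} of $\omega\in A^*_c(X_0)$ by
$J\omega=s_*t^*\omega$. Pointwise, it is the finite sum
\begin{equation}\label{eq:J}
(J\omega)_x=\sum_{s(a)=x}a^*\omega_{t(a)}.
\end{equation}
Replacing $a$ by $a^{-1}$ shows that also $J\omega=t_*s^*\omega$. By
Proposition~\ref{prop:mfd}\eqref{m:cont}, $J$ is continuous on forms supported
in a fixed compact set.

\begin{lm}\label{lm:J}
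Let $\omega\in A^*_c(X_0)$, $\xi\in A^*(\X)$, and $\theta\in A^*_c(X_1)$.
\begin{enumerate}
\item\label{J:mod}
We have $J\omega\in A^*(\X)$, $J(\xi\wedge\omega)=\xi\wedge J\omega$, and
$dJ\omega=Jd\omega$.
\item\label{J:st}
We have $Js_*\theta=Jt_*\theta$.
\end{enumerate}
\end{lm}

\begin{lm}\label{lm:dense}
For every compact $K\subset X_0$ there exists $\rho\in A^0_c(X_0)$ with
$J\rho=1$ on $[K]$. Consequently, $J(A_c^k(X_0))$ is dense in $A^k(\X)$ for
every $k$.
\end{lm}

\begin{lm}\label{lm:exchange}
Let $F:\X\to\Y$ be a relatively oriented submersion in $\EPG$. For
$\rho\in A^0_c(X_0)$ and $\omega\in A^*_c(X_0)$,
\[
JF_{0*}(\rho\cdot J\omega)=JF_{0*}(J\rho\cdot\omega).
\]
\end{lm}

These lemmas imply Theorem~\ref{thm:char}, which we take as the definition of
push-forward in $\EPG$. One more lemma is needed in order to invert
refinements.

\begin{lm}\label{lm:ref}
For a refinement $R:\X\to\Y$, the maps $R^*$ and $R_*$ are mutually inverse.
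\end{lm}

\begin{dfn}\label{dfn:orb}
The \textbf{pull-back} along a morphism $f=F|R$ of $\Orb$ is $f^*=R_*F^*$.
When $f$ is a relatively oriented proper submersion, its
\textbf{push-forward} is $f_*=F_*R^*$.
\end{dfn}

Both maps are continuous. The same formulas are used in~\cite[Section
4.1]{ST}, so by the last assertion of Theorem~\ref{thm:char} we obtain the
same operations.

\begin{ex}
View a finite group $\Gamma$ as a groupoid with one object. Then $J$ is
multiplication by $|\Gamma|$. So, by~\eqref{eq:char}, push-forward along any
homomorphism $\Gamma\to\Gamma'$ of finite groups is multiplication by
$|\Gamma'|/|\Gamma|$.
\end{ex}

\subsection{Averages}\label{ssec:avg}

\begin{proof}[Proof of Lemma~\ref{lm:J}]
For an arrow $b:x'\to x$, the map $a\mapsto ab$ is a bijection
$s^{-1}(x)\to s^{-1}(x')$. So, \eqref{eq:J} gives
$b^*(J\omega)_x=(J\omega)_{x'}$. An invariant form factors out of the
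sum~\eqref{eq:J}. Since $s$ has no fiberwise boundary, $d$ commutes with
$s_*t^*$. This proves~\eqref{J:mod}.

For $b\in X_1$, let $\theta'_b\in\Lambda T^*_{t(b)}X_0$ correspond to
$\theta_b$ under $dt_b$. Then
\[
(Js_*\theta)_x=\sum_{s(a)=x}\ \sum_{s(b)=t(a)}(ba)^*\theta'_b,\qquad
(Jt_*\theta)_x=\sum_{s(c)=x}\ \sum_{t(b)=t(c)}c^*\theta'_b.
\]
The substitution $c=ba$ proves~\eqref{J:st}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:dense}]
Choose a non-negative $\chi\in A^0_c(X_0)$ equal to $1$ on $K$. Then
$J\chi\geq1$ on $[K]$. Choose a smooth $\phi:\R\to\R$ with $\phi(u)=1/u$ for
$u\geq1$, and put $\rho=\phi(J\chi)\chi$. The function $\phi(J\chi)$ is
invariant, so $J\rho=\phi(J\chi)J\chi$, which equals $1$ on $[K]$.

For $\xi\in A^k(\X)$, the average $J(\rho\xi)=J\rho\cdot\xi$ agrees with $\xi$
on $K$. Every compact set lies in the interior of some such $K$, so density
follows.
\end{proof}

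\begin{proof}[Proof of Lemma~\ref{lm:exchange}]
The form $\theta=s^*\rho\cdot t^*\omega$ has compact support because $(s,t)$
is proper. By Proposition~\ref{prop:mfd}\eqref{m:proj},
$s_*\theta=\rho\cdot J\omega$ and $t_*\theta=J\rho\cdot\omega$. By
Proposition~\ref{prop:mfd}\eqref{m:comp} and Lemma~\ref{lm:J}\eqref{J:st} for
$\Y$,
\[
JF_{0*}s_*\theta=Js_*F_{1*}\theta=Jt_*F_{1*}\theta=JF_{0*}t_*\theta.\qedhere
\]
\end{proof}

\subsection{Constructing the push-forward}\label{ssec:push}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Uniqueness follows from Lemma~\ref{lm:dense}. For existence, let
$V\subset Y_0$ be open and relatively compact. By Lemmas~\ref{lm:proper}
and~\ref{lm:dense}, choose a compact $K\subset X_0$ with
$F_0^{-1}[V]\subset[K]$, and $\rho\in A^0_c(X_0)$ with $J\rho=1$ on $[K]$.
Define
\[
\Phi_V:A^*(\X)\to A^*(V),\qquad \Phi_V(\xi)=\big(JF_{0*}(\rho\xi)\big)\big|_V.
\]
This map is continuous because the forms $\rho\xi$ are supported in a fixed
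compact set. By~\eqref{eq:fiber} and~\eqref{eq:J}, the restriction
$(JF_{0*}\omega)|_V$ depends only on the values of $\omega$ at points of
$[K]$. So, Lemma~\ref{lm:exchange} gives
\[
\Phi_V(J\omega)=\big(JF_{0*}(J\rho\cdot\omega)\big)\big|_V=(JF_{0*}\omega)|_V.
\]
By density, the maps $\Phi_V$ are independent of $K$ and $\rho$ and agree on
overlaps. They therefore define a continuous linear map
$F_*:A^*(\X)\to A^*(Y_0)$ satisfying~\eqref{eq:char}. It sends a dense
subspace into the closed subspace $A^*(\Y)$, so its whole image lies in
$A^*(\Y)$.

It remains to compare with~\cite[Section 4.1]{ST}. There, the push-forward of
$\xi$ is $t_*s^*F_{0*}(\sigma\xi)$, where $\sigma$ is a smooth function on
$X_0$ such that $t$ is proper on $s^{-1}(\supp\sigma)$ and $t_*s^*\sigma=1$.
For $V$ and $K$ as above, the set
\[
\supp\sigma\cap[K]=s\big(s^{-1}(\supp\sigma)\cap t^{-1}(K)\big)
\]
is compact. Multiplying $\sigma$ by a bump function, we obtain
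$\rho\in A^0_c(X_0)$ with $\rho=\sigma$ on $[K]$, and hence $J\rho=1$ on
$[K]$. Since only values on $[K]$ contribute over $V$, the restriction of
$t_*s^*F_{0*}(\sigma\xi)$ to $V$ is $\Phi_V(\xi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:ref}]
For $\omega\in A^*_c(X_0)$ and $x\in X_0$,
\[
(R^*JR_{0*}\omega)_x=\sum_{x'\in X_0}\ \sum_{b:R_0(x)\to R_0(x')}
(dR_0)_x^*\,b^*\big((dR_0)_{x'}^*\big)^{-1}\omega_{x'}.
\]
As $R$ is fully faithful, $b=R_1(a)$ for a unique $a:x\to x'$.
By~\eqref{eq:germ}, the corresponding term is $a^*\omega_{x'}$. Thus,
$R^*R_*J\omega=J\omega$, and $R^*R_*=\Id$ by density. Moreover, $R^*$ is
injective, because $R_0$ is a local diffeomorphism whose image meets every
isomorphism class. Hence, $R_*R^*=\Id$ as well.
\end{proof}

\section{Integration properties}\label{sec:props}

\subsection{Fiber products and boundaries}\label{ssec:fp}

Let $F:\X\to\cZ$ be a smooth functor and let $G:\Y\to\cZ$ be a relatively
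oriented proper submersion in $\EPG$. Their weak fiber product $\cE$ has the
following standard description; see~\cite[Section 5.3]{MM}
and~\cite{Zernik}. An object is a triple $(x,z,y)$ with $x\in X_0$,
$y\in Y_0$, and $z:F_0(x)\to G_0(y)$. An arrow out of $(x,z,y)$ is an
arbitrary pair of arrows $a:x\to x'$ and $b:y\to y'$. Its target is
$(x',G_1(b)zF_1(a)^{-1},y')$. Denote the projections by $Q:\cE\to\X$ and
$P:\cE\to\Y$.

The map $Q_0$ is the base change along $F_0$ of the submersion
\[
h=s\circ\pr_1:Z_1\,{}_{t}\!\times_{G_0}Y_0\longrightarrow Z_0.
\]
The \textbf{pull-back relative orientation} of $Q$ is the one for which
$dP_0:\ker dQ_0\to\ker dG_0$ preserves orientation.

The map $(Q_0,P_0):E_0\to X_0\times Y_0$ is proper, being a base change of
$(s,t):Z_1\to Z_0\times Z_0$. It follows that $Q$ is proper. Indeed, given a
compact $L\subset X_0$, choose a compact $K\subset Y_0$ with
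$G_0^{-1}[F_0(L)]\subset[K]$. Then
$Q_0^{-1}[L]\subset[(Q_0,P_0)^{-1}(L\times K)]$, and Lemma~\ref{lm:proper}
applies.

\begin{lm}\label{lm:fp}
For $\chi\in A^0_c(X_0)$ and $\omega\in A^*_c(Y_0)$,
\[
Q^*J\chi\cdot P^*J\omega=J(Q_0^*\chi\cdot P_0^*\omega),\qquad
Q_{0*}P_0^*\omega=F^*G_*J\omega.
\]
\end{lm}

\begin{proof}
Since $(Q_0,P_0)$ is proper, $Q_0^*\chi\cdot P_0^*\omega$ has compact support.
Its average at $(x,z,y)$ is a sum over pairs
$(a,b)\in s^{-1}(x)\times s^{-1}(y)$. By~\eqref{eq:germ}, the term of $(a,b)$
is $\chi(t(a))\,(dP_0)^*b^*\omega_{t(b)}$. So, the sum factors, which is the
first identity.

Since $\cZ$ is proper, $h$ is proper on $\pr_2^{-1}(\supp\omega)$. Thus,
\eqref{eq:char} and Proposition~\ref{prop:mfd}\eqref{m:base},\eqref{m:comp},
give
\[
G_*J\omega=s_*t^*G_{0*}\omega=s_*(\pr_1)_*\pr_2^*\omega=h_*\pr_2^*\omega.
\]
Applying Proposition~\ref{prop:mfd}\eqref{m:base} to $h$ and $F_0$ gives the
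second identity.
\end{proof}

Next, let $F:\X\to\Y$ be a relatively oriented proper submersion in $\EPG$.
Its \textbf{fiberwise boundary} $\dv\X$ is the groupoid
$\dv X_1\rightrightarrows\dv X_0$. Let $I:\dv\X\to\X$ be the natural functor,
relatively oriented by the outward normal. The map $I_0$ is proper. Since $s$
is a local diffeomorphism, $I_1$ maps the arrows out of $x\in\dv X_0$
bijectively onto the arrows out of $I_0(x)$. Hence,
$I_0^{-1}[K]=[I_0^{-1}(K)]$ for $K\subset X_0$, and the submersion $FI$ is
proper by Lemma~\ref{lm:proper}. The same bijection, applied in~\eqref{eq:J},
gives
\begin{equation}\label{eq:bd}
I^*J\omega=JI_0^*\omega,\qquad\omega\in A^*_c(X_0).
\end{equation}

\subsection{Integration properties in EPG}

\begin{prop}\label{prop:epg}
Properties \ref{it:a}--\ref{it:e} of Theorem~\ref{thm:main} hold for morphisms
and $2$-morphisms of $\EPG$.
\end{prop}

\begin{proof}
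Each assertion is an equality of continuous linear maps. By
Lemma~\ref{lm:dense}, it may be checked on an average $J\omega$. We
use~\eqref{eq:char}, Lemma~\ref{lm:J}\eqref{J:mod}, and
Proposition~\ref{prop:mfd}, without further mention.

\smallskip\noindent\emph{Property~\ref{it:a}.}
If $\alpha:F\Rightarrow G$, then
$F^*\eta=\alpha^*s^*\eta=\alpha^*t^*\eta=G^*\eta$. In the case of
push-forward, $\alpha:X_0\to Y_1$ is a submersion because $s\alpha=F_0$ is.
So, Lemma~\ref{lm:J}\eqref{J:st} gives
\[
F_*J\omega=Js_*\alpha_*\omega=Jt_*\alpha_*\omega=G_*J\omega.
\]

\smallskip\noindent\emph{Property~\ref{it:b}.}
For pull-back this is the chain rule. For push-forward,
\[
F_*G_*J\omega=F_*JG_{0*}\omega=JF_{0*}G_{0*}\omega=(FG)_*J\omega.
\]

\smallskip\noindent\emph{Property~\ref{it:c}.}
We have
\[
F_*(F^*\eta\wedge J\omega)=JF_{0*}(F_0^*\eta\wedge\omega)
=J(\eta\wedge F_{0*}\omega)=\eta\wedge F_*J\omega.
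\]

\smallskip\noindent\emph{Property~\ref{it:d}.}
For any $\chi\in A^0_c(X_0)$, property~\ref{it:c} and Lemma~\ref{lm:fp} give
\[
J\chi\cdot Q_*P^*J\omega
=Q_*J(Q_0^*\chi\cdot P_0^*\omega)
=J(\chi\cdot Q_{0*}P_0^*\omega)
=J\chi\cdot F^*G_*J\omega.
\]
We can choose $\chi$ so that $J\chi=1$ at any given point, and the claim
follows.

\smallskip\noindent\emph{Property~\ref{it:e}.}
Put $\varepsilon=(-1)^{\dim\X+k}$. For $\omega$ of degree $k$,
equation~\eqref{eq:bd} gives
\[
dF_*J\omega=JdF_{0*}\omega
=JF_{0*}d\omega+\varepsilon J(F_0I_0)_*I_0^*\omega
=F_*dJ\omega+\varepsilon(FI)_*I^*J\omega.\qedhere
\]
\end{proof}

\subsection{Integration properties in Orb}\label{ssec:proof}

The rest is a formal consequence of Proposition~\ref{prop:epg} and
Lemma~\ref{lm:ref}, which we use throughout.

\subsubsection{Proof of Theorem~\ref{thm:main}\ref{it:a}}
Let $f=F|R$ and $g=G|S$, with a $2$-morphism as in~\eqref{eq:2mor}. Since
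$T_{1*}T_1^*=\Id$,
\[
f^*=\big((RT_1)^*\big)^{-1}(FT_1)^*,\qquad f_*=(FT_1)_*(RT_1)^*.
\]
The same formulas hold for $g$ with $ST_2$ and $GT_2$ in place of $RT_1$ and
$FT_1$. The two sets of formulas agree by property~\ref{it:a} in $\EPG$.

\subsubsection{Proof of Theorem~\ref{thm:main}\ref{it:b}}
Use the notation of~\eqref{eq:comp}. The transformation $GR'\Rightarrow RG'$
gives $R'^*G^*=G'^*R^*$, that is, $G^*R_*=R'_*G'^*$. Thus,
\[
(f\circ g)^*=S_*R'_*G'^*F^*=S_*G^*R_*F^*=g^*f^*.
\]
For relatively oriented proper submersions it also gives $G_*R'_*=R_*G'_*$,
that is, $R^*G_*=G'_*R'^*$. Thus,
\[
(f\circ g)_*=F_*G'_*R'^*S^*=F_*R^*G_*S^*=f_*g_*.
\]

\subsubsection{Proof of Theorem~\ref{thm:main}\ref{it:c}}
For $f=F|R$ we have $R^*f^*=F^*$. So,
\[
f_*(f^*\eta\wedge\xi)=F_*(F^*\eta\wedge R^*\xi)=\eta\wedge F_*R^*\xi
=\eta\wedge f_*\xi.
\]

\subsubsection{Proof of Theorem~\ref{thm:main}\ref{it:d}}
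Let $f=F|R$ and $g=G|S$. Their weak fiber product in $\Orb$ is the groupoid
$\cE$ associated with $F$ and $G$ in Section~\ref{ssec:fp}, with projections
$q=(RQ)|\Id$ and $p=(SP)|\Id$; see~\cite{Tommasini,Zernik}. By definition,
the pull-back relative orientation of $q$ is the one induced from that of $Q$.
So,
\[
q_*p^*=R_*Q_*P^*S^*=R_*F^*G_*S^*=f^*g_*.
\]
The choice of model is immaterial. For any other, the projections are
$q\circ e$ and $p\circ e$ up to $2$-morphisms, where $e$ is an equivalence
along which the relative orientation is transported. An equivalence is a
fraction of two refinements, so $e_*e^*=\Id$. By~\ref{it:a} and~\ref{it:b},
the operator $q_*p^*$ is unchanged.

\subsubsection{Proof of Theorem~\ref{thm:main}\ref{it:e}}
Let $f=F|R$ with $R:\X'\to\X$, and let $I:\dv\X'\to\X'$ be the fiberwise
boundary of $F$. Then $R$ restricts to a refinement $R^v:\dv\X'\to\dv\X$, and
$f|_{\dv\X}=(FI)|R^v$. Since $(R^v)^*(\xi|_{\dv\X})=I^*R^*\xi$, we obtain
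\begin{align*}
d(f_*\xi)=dF_*R^*\xi
&=F_*R^*d\xi+(-1)^{\dim\X+k}(FI)_*I^*R^*\xi\\
&=f_*(d\xi)+(-1)^{\dim\X+k}\big(f|_{\dv\X}\big)_*\big(\xi|_{\dv\X}\big).
\end{align*}
This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
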